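# A short proof that the spectral gaps of a periodic manifold can be preassigned

Claude

*Autonomous unpublished manuscript*

**Abstract.** Khrabustovskyi proved that the first $m$ spectral gaps of the Laplacian on a periodic manifold can be placed arbitrarily close to $m$ given intervals, with all further gaps arbitrarily high. We give a short proof in every dimension $n\ge2$. The manifold is $\mathbb R^n$ with a smooth periodic metric given by one formula. Besides Floquet theory and the min–max principle, we use only the Cauchy–Schwarz inequality and the Poincaré and trace inequalities on fixed domains. A brief further argument prescribes the gaps exactly, by a conformally flat metric.

## 1. Introduction

A Riemannian manifold $M$ is *periodic* if a finitely generated abelian group acts on it isometrically, properly discontinuously and cocompactly. We give a new proof of the main theorem of [7].

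**Theorem 1** (Khrabustovskyi). *Let $n\ge2$, $\delta>0$ and $L>0$. Let $(\alpha_j,\beta_j)\subset[0,\infty)$, $j=1,\dots,m$, be pairwise disjoint bounded intervals. There is an explicitly given $n$-dimensional periodic Riemannian manifold $M$ such that*
$$\sigma(-\Delta_M)=[0,\infty)\setminus\bigcup_{j=1}^{m'}(\alpha_j',\beta_j'),\qquad m\le m'\le\infty,$$
*where the intervals $(\alpha'_j,\beta'_j)$ are bounded and pairwise disjoint, and*
$$|\alpha_j'-\alpha_j|+|\beta_j'-\beta_j|<\delta\quad(j\le m),\qquad(\alpha'_j,\beta'_j)\subset(L,\infty)\quad(j>m).$$

As in [7], our group is $\mathbb Z^n$. By ordering the intervals, moving each endpoint by less than $\delta/4$, and then halving $\delta$, we may assume that
$$0<\alpha_1<\beta_1<\alpha_2<\dots<\alpha_m<\beta_m. \tag{1}$$
We put $\beta_0=0$ and $\alpha_{m+1}=\infty$.

### Previous work

Periodic manifolds with spectral gaps were constructed by Davies and Harrell [3], Green [6] and Post [14].

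The only earlier proof of Theorem 1 that I know is the original one [7]. It glues spheres to $\mathbb R^n$ along holes of a critical small size and homogenizes. It needs correctors, extension operators, an abstract spectral convergence theorem, both halves of a Hausdorff convergence statement, and a separate count of the gaps. The scaling is different for $n=2$, and the metric is smoothed afterwards.

Analogues were later proved for other operators:

- divergence-form operators with poorly conducting spherical shells [8];
- Neumann Laplacians on domains with resonators [9, 11];
- quantum graphs [1, 10];
- $\delta'$-interactions on surfaces [4].

Beginning with [9], homogenization is replaced by a study of the Neumann, Dirichlet, periodic and antiperiodic problems on one cell, whose limits are systems of masses and springs. The simplest multidimensional argument of this kind that I know is that of Exner and Khrabustovskyi [4], where the springs are built into a singular operator. It uses a comparison lemma from [5], a separate decoupling argument to count the gaps, and algebraic results from [1, 9]. When the springs are realized geometrically, as in [9, 11], the proofs also need dimension-dependent estimates near shrinking openings.

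These results locate the gaps asymptotically. Exact prescription was obtained for the left endpoints on quantum graphs [10], and for all endpoints on weighted discrete graphs [12].

### What is new

We keep the mass–spring model and the periodic/antiperiodic strategy of [9, 1, 4]. The masses in (2) already appear in [7], and our min–max step is of the same type as [5, Lemma 2.1]. Approximating a weighted graph by a manifold is an idea used by Colin de Verdière [2]. The simplification comes from two choices.

1. **We pinch the metric inside fixed annuli, leaving their boundary spheres unchanged.** There are then no small holes to analyse. The metric is smooth from the start, and all dimensions are treated alike. A neck enters the proof only through its resistance, which we prescribe exactly, and its volume, which tends to zero.

2. **We discretize a function by its mean over the cell boundary and its mean drops across the necks.** This map does not increase energy, so the energy comparison has no error term. It also sends antiperiodic functions exactly to configurations whose central mass is clamped. One lemma therefore locates all the gap edges and excludes further gaps.

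Sections 2–5 prove Theorem 1 and use no result from the papers just discussed. Section 6 proves the following strengthening, which I have not found in the literature.

**Theorem 2.** *Let $n\ge2$, assume (1), and let $L>\beta_m$. There is a smooth positive $\mathbb Z^n$-periodic function $h$ such that $M=(\mathbb R^n,h(y)|dy|^2)$ satisfies*
$$\sigma(-\Delta_M)\cap[0,L]=[0,L]\setminus\bigcup_{j=1}^m(\alpha_j,\beta_j).$$

### Standard facts used

**Floquet theory** (see [13, 14]). Let $M$ be $\mathbb R^n$ with a smooth $\ell\mathbb Z^n$-periodic metric, and let $Q=(0,\ell)^n$. For $\theta\in\mathbb C^n$ with all $|\theta_i|=1$, let $H_\theta$ be the space of $u\in H^1(Q)$ whose trace on the face $y_i=\ell$ is $\theta_i$ times its trace on the face $y_i=0$, for each $i$. The Dirichlet form of $M$ on $H_\theta$ has eigenvalues $0\le\lambda_1(\theta)\le\lambda_2(\theta)\le\cdots\to\infty$, given by the min–max principle. They are continuous in $\theta$, and
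$$\sigma(-\Delta_M)=\bigcup_{k\ge1}[\lambda_k^-,\lambda_k^+],\qquad\lambda_k^-=\min_\theta\lambda_k(\theta),\quad\lambda_k^+=\max_\theta\lambda_k(\theta). \tag{F}$$

**The Poincaré and trace inequalities.** Let $\Omega\subset\mathbb R^n$ be a bounded connected Lipschitz domain. If $u\in H^1(\Omega)$ has mean $c$, then
$$\|u-c\|_{L^2(\Omega)}+\|u-c\|_{L^2(\partial\Omega)}\le C_\Omega\|\nabla u\|_{L^2(\Omega)}. \tag{P}$$

## 2. Masses and springs

Put
$$\rho_0=1,\qquad\rho_j=\frac{\beta_j-\alpha_j}{\alpha_j}\prod_{\substack{1\le i\le m\\ i\ne j}}\frac{\beta_i-\alpha_j}{\alpha_i-\alpha_j}\quad(1\le j\le m). \tag{2}$$
Every factor is positive by (1). Partial fractions give
$$F(\lambda):=\prod_{j=1}^m\frac{\beta_j-\lambda}{\alpha_j-\lambda}=1+\sum_{j=1}^m\frac{\alpha_j\rho_j}{\alpha_j-\lambda}.$$
For $x=(x_0,\dots,x_m)\in\mathbb C^{m+1}$, define
$$\|x\|_\rho^2=\sum_{j=0}^m\rho_j|x_j|^2,\qquad q(x)=\sum_{j=1}^m\alpha_j\rho_j|x_j-x_0|^2.$$
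With respect to this norm:

- on $X_0=\{x:x_0=0\}$, the form $q$ has eigenvalues $\alpha_1,\dots,\alpha_m$;
- on $\mathbb C^{m+1}$, it has eigenvalues $\beta_0,\beta_1,\dots,\beta_m$.

The first claim is immediate. For the second, the eigenvalue equations are
$$\alpha_j(x_j-x_0)=\lambda x_j\quad(1\le j\le m),\qquad\sum_{j=1}^m\alpha_j\rho_j(x_0-x_j)=\lambda x_0.$$
The vector with $x_0=1$ and $x_j=\alpha_j/(\alpha_j-\lambda)$ solves the first $m$ equations. The last then becomes $\lambda F(\lambda)=0$, which has the $m+1$ distinct roots $\beta_0,\dots,\beta_m$.

## 3. The metric

Let $Q=(0,\ell)^n$ with $\ell\ge7(m+1)$, and let $p_j=(7j,7,\dots,7)$ for $1\le j\le m$. The closed balls of radius $3$ about the $p_j$ are disjoint and lie in $Q$. Divide $Q$ into *bulbs*, *necks* and an *exterior*:
$$\Omega_j=\{|y-p_j|<2\},\qquad N_j=\{2\le|y-p_j|\le3\},\qquad\Omega_0=Q\setminus\bigcup_{j=1}^m(\Omega_j\cup N_j).$$
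The exterior $\Omega_0$ is connected because $n\ge2$. Let $V$ be its Euclidean volume, and let $A(r)=|S^{n-1}|r^{n-1}$. For a parameter $t$, put
$$a_j=\rho_jV-\int_0^2A(r)\,dr,\qquad b_j=\frac{t}{\alpha_j\rho_jV}-\int_2^3\frac{dr}{A(r)}.$$
Fix $\ell$ so large that all $a_j>0$. We consider only $t\ge1$ so large that all $b_j>0$.

Fix a smooth function $\varphi$ on $\mathbb R$ that is positive on $(0,1)$, vanishes elsewhere, and has integral $1$. In polar coordinates $y=p_j+r\omega$, for $r\le3$, define
$$g_t=dr^2+\Big(\frac{A_j(r)}{A(r)}\Big)^{\frac2{n-1}}r^2g_{S^{n-1}},\qquad A_j(r)=\frac{A(r)+a_j\varphi(r-1)}{1+b_jA(r)\varphi(r-2)}. \tag{3}$$
Let $g_t$ be Euclidean on $\Omega_0$, and extend it $\ell\mathbb Z^n$-periodically. It is smooth, because $A_j=A$ for $r\le1$ and for $r\ge3$. Our manifold is
$$M_t=(\mathbb R^n,\,t^{-1}g_t),\qquad t\text{ large}.$$

From now on, gradients and volume integrals refer to $g_t$. The Rayleigh quotient of $M_t$ on $Q$ is $E(u)/\|u\|^2$, where
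$$E(u)=\frac tV\int_Q|\nabla u|^2,\qquad\|u\|^2=\frac1V\int_Q|u|^2.$$

On the $j$-th ball the volume element is $A_j(r)\,dr\,d\omega$, where $d\omega$ is the uniform probability measure on $S^{n-1}$. Also $|\nabla u|\ge|\partial_ru|$ there, with equality for radial functions. On $\Omega_0,\dots,\Omega_m$ the metric $g_t$ does not depend on $t$. By the choice of $a_j$ and $b_j$,
$$\operatorname{vol}\Omega_j=\rho_jV\quad(0\le j\le m),\qquad R_j:=\int_2^3\frac{dr}{A_j(r)}=\frac t{\alpha_j\rho_jV}\quad(1\le j\le m). \tag{4}$$
By dominated convergence,
$$v:=\sum_{j=1}^m\operatorname{vol}N_j=\sum_{j=1}^m\int_2^3\frac{A(r)\,dr}{1+b_jA(r)\varphi(r-2)}\longrightarrow0\qquad(t\to\infty). \tag{5}$$

## 4. The comparison lemma

Define a linear map $J:\mathbb C^{m+1}\to H^1(Q)$ by
$$Jx=x_j\ \text{ on }\Omega_j\ (0\le j\le m),\qquad Jx=x_j+\frac{x_0-x_j}{R_j}\int_2^r\frac{d\tau}{A_j(\tau)}\ \text{ on }N_j.$$
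Let $S_j^-$ and $S_j^+$ be the spheres $r=2$ and $r=3$ bounding $N_j$, and write $\langle u\rangle_S$ for the mean of $u$ over a hypersurface $S$. Define a linear map $P:H^1(Q)\to\mathbb C^{m+1}$ by
$$(Pu)_0=\langle u\rangle_{\partial Q},\qquad(Pu)_j=\langle u\rangle_{\partial Q}+\langle u\rangle_{S_j^-}-\langle u\rangle_{S_j^+}.$$

**Lemma.** *There are positive numbers $\eta=\eta(t)$, tending to $0$ as $t\to\infty$, such that for all $x\in\mathbb C^{m+1}$ and $u\in H^1(Q)$,*
$$E(Jx)=q(x),\qquad\|Jx\|\ge\|x\|_\rho, \tag{6}$$
$$q(Pu)\le E(u),\qquad\|u\|\le(1+\eta)\|Pu\|_\rho+\eta\sqrt{E(u)}. \tag{7}$$

*Proof.* By (4), the neck $N_j$ contributes
$$\frac{t}{VR_j}|x_j-x_0|^2=\alpha_j\rho_j|x_j-x_0|^2$$
to $E(Jx)$, and $\Omega_j$ contributes $\rho_j|x_j|^2$ to $\|Jx\|^2$. This proves (6).

For (7) we may assume by density that $u$ is smooth on $\overline Q$. Put $x=Pu$. For $2\le r\le3$, the Cauchy–Schwarz inequality along the radii of $N_j$ gives
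$$\int|u(r,\omega)-u(2,\omega)|^2\,d\omega\le R_j\int_{N_j}|\nabla u|^2=\frac1{\alpha_j\rho_j}\cdot\frac tV\int_{N_j}|\nabla u|^2. \tag{8}$$
At $r=3$ the left side is at least $|x_j-x_0|^2$. Multiplying by $\alpha_j\rho_j$ and summing over $j$ gives $q(x)\le E(u)$.

It remains to bound $\|u\|$. Below, $C$ denotes constants independent of $t$ and $u$. Let $c_j$ be the Euclidean mean of $u$ over $\Omega_j$. On $\Omega_j$ the metric is independent of $t$ and comparable to the Euclidean metric, so (P) gives
$$\|u-c_j\|_{L^2(\Omega_j)}+\|u-c_j\|_{L^2(\partial\Omega_j)}\le C\sqrt{E(u)/t}\qquad(0\le j\le m). \tag{9}$$
We have $x_0-c_0=\langle u-c_0\rangle_{\partial Q}$ and, for $j\ge1$,
$$x_j-c_j=\langle u-c_0\rangle_{\partial Q}+\langle u-c_j\rangle_{S_j^-}-\langle u-c_0\rangle_{S_j^+}.$$
Since $S_j^-=\partial\Omega_j$ and $\partial Q\cup S_j^+\subset\partial\Omega_0$, each of these means has modulus at most $C\sqrt{E(u)/t}$. Hence (9) also holds with $x_j$ in place of $c_j$. Its boundary term, combined with (8), gives on $N_j$
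$$\int|u(r,\omega)-x_j|^2\,d\omega\le CE(u)\qquad(2\le r\le3).$$
Integrating against $A_j(r)\,dr$, we get $\int_{N_j}|u-x_j|^2\le C\operatorname{vol}(N_j)E(u)$.

Let $w$ be the step function equal to $x_0$ on $\Omega_0$ and to $x_j$ on $\Omega_j\cup N_j$. The estimates just proved, together with (4), give
$$\|u-w\|^2\le C(t^{-1}+v)E(u),\qquad\|w\|^2\le(1+Cv)\|x\|_\rho^2.$$
The triangle inequality yields (7) with $\eta=\sqrt{C(t^{-1}+v)}$. This tends to $0$ by (5). ∎

## 5. Proof of Theorem 1

Fix $1\le k\le m+1$. Let $(X,\mu)$ be either $(\mathbb C^{m+1},\beta_{k-1})$ or $(X_0,\alpha_k)$. By Section 2, $\mu$ is the $k$-th eigenvalue of $q$ on $X$, except that $\mu=\infty$ when $X=X_0$ and $k=m+1$. Put
$$\Phi(\mu)=\frac{\mu}{(1+\eta+\eta\sqrt\mu)^2},\qquad\Phi(\infty)=\eta^{-2}.$$
Then $\Phi(\mu)\to\mu$ as $t\to\infty$. The lemma has two consequences.

**(a) If $J(X)\subset H_\theta$, then $\lambda_k(\theta)\le\mu$.**

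We may assume $\mu<\infty$. By (6), $J$ maps the span of the first $k$ eigenvectors of $q|_X$ onto a $k$-dimensional space on which $E(u)\le\mu\|u\|^2$. The claim follows by min–max.

**(b) If $P(H_\theta)\subset X$, then $\lambda_k(\theta)\ge\Phi(\mu)$.**

We may assume $\mu>0$. In the span of the first $k$ eigenfunctions in $H_\theta$, choose $u$ with $\|u\|=1$ such that $Pu$ is orthogonal to the first $k-1$ eigenvectors of $q|_X$. Then $E(u)\le\lambda_k(\theta)$ and $\|Pu\|_\rho^2\le q(Pu)/\mu$. (If $\mu=\infty$, these eigenvectors span $X$, so $Pu=0$.) Now (7) gives
$$1\le\big((1+\eta)\mu^{-1/2}+\eta\big)\sqrt{\lambda_k(\theta)},$$
which is the claim.

Write $\mathbf 1=(1,\dots,1)$. Since $Jx$ equals the constant $x_0$ on $\partial Q$,
$$J(\mathbb C^{m+1})\subset H_{\mathbf 1},\qquad J(X_0)\subset H_\theta\ \text{ for every }\theta.$$
So (a) gives $\lambda_k^-\le\beta_{k-1}$ and $\lambda_k^+\le\alpha_k$.

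For $u\in H_{-\mathbf 1}$, the integrals over opposite faces of $Q$ cancel. Thus
$$P(H_{-\mathbf 1})\subset X_0,\qquad P(H_\theta)\subset\mathbb C^{m+1}\ \text{ for every }\theta.$$
So (b) gives $\lambda_k^+\ge\Phi(\alpha_k)$ and $\lambda_k^-\ge\Phi(\beta_{k-1})$. Altogether,
$$\Phi(\beta_{k-1})\le\lambda_k^-\le\beta_{k-1},\qquad\Phi(\alpha_k)\le\lambda_k^+\le\alpha_k\qquad(1\le k\le m+1). \tag{10}$$

In particular $\lambda_1^-=0$, and as $t\to\infty$,
$$\lambda_j^+\to\alpha_j,\quad\lambda_{j+1}^-\to\beta_j\quad(1\le j\le m),\qquad\lambda_{m+1}^+\to\infty.$$
Both sequences $\lambda_k^\pm$ are nondecreasing in $k$. By (F) and (1), for large $t$ the first $m$ gaps of $M_t$ are therefore
$$(\alpha_j',\beta_j')=(\lambda_j^+,\lambda_{j+1}^-),\qquad 1\le j\le m,$$
and they satisfy $|\alpha_j'-\alpha_j|+|\beta_j'-\beta_j|<\delta$. Every other gap lies above $\lambda_{m+1}^+$, which exceeds $L$ for large $t$. All gaps are bounded because the spectrum is unbounded. This proves Theorem 1. ∎

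## 6. Proof of Theorem 2

We pass from approximate to exact values by a topological argument, in the spirit of [2]. Let $z^*\in\mathbb R^{2m}$ be the list of desired endpoints. Choose a closed ball $K$, with centre $z^*$ and radius $\varepsilon>0$, all of whose points $z=(\alpha_1,\beta_1,\dots,\alpha_m,\beta_m)$ satisfy (1).

The numbers $\alpha_j$ and $\rho_j$ are positive continuous functions on $K$. Hence one cube $Q$ and one lower bound on $t$ serve for all $z\in K$ in Section 3. Let $g_{t,z}$ be the resulting metric (3), and record the band edges of $t^{-1}g_{t,z}$ as
$$G_t(z)=(\lambda_1^+,\lambda_2^-,\lambda_2^+,\lambda_3^-,\dots,\lambda_m^+,\lambda_{m+1}^-).$$

**Uniformity.** The $a_j$ are bounded on $K$, so the metrics on the $\Omega_j$ are uniformly comparable to the Euclidean metric. The constants $C$ in the lemma can thus be chosen independently of $z$. Also $b_j\to\infty$ uniformly on $K$, so $v\to0$ and $\eta\to0$ uniformly. By (10), we can fix $t$ such that
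$$|G_t(z)-z|\le\varepsilon\quad\text{and}\quad\lambda_{m+1}^+>L\qquad\text{for all }z\in K.$$

**Continuity.** If two metrics satisfy $\kappa^{-1}g\le g'\le\kappa g$, their Rayleigh quotients differ by a factor of at most $\kappa^{n+1}$. By min–max, the same holds for their band edges. For fixed $t$, the metric $g_{t,z}(y)$ is jointly continuous in $(z,y)\in K\times\overline Q$. Hence $G_t$ is continuous.

**Fixed point.** The continuous map $z\mapsto z^*+z-G_t(z)$ sends $K$ into itself. By Brouwer's theorem it has a fixed point $z$, and then $G_t(z)=z^*$. By (F), the metric $t^{-1}g_{t,z}$ has exactly the required spectrum in $[0,L]$.

**Conformal flatness.** On each ball, write (3) as $dr^2+f(r)^2g_{S^{n-1}}$, where $f(r)=r$ for $r\le1$ and for $r\ge3$. Introduce the new radius
$$s(r)=3\exp\Big(-\int_r^3\frac{d\tau}{f(\tau)}\Big).$$
It has positive derivative, is a constant multiple of $r$ for $r\le1$, and equals $r$ for $r\ge3$. So the maps $(r,\omega)\mapsto(s(r),\omega)$ on the balls, extended by the identity, form a diffeomorphism of $\mathbb R^n$ commuting with $\ell\mathbb Z^n$. Since $ds/s=dr/f$,
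$$dr^2+f^2g_{S^{n-1}}=(f/s)^2\big(ds^2+s^2g_{S^{n-1}}\big).$$
In the new coordinates the metric is therefore a smooth positive periodic multiple of the Euclidean metric. Dividing the coordinates by $\ell$ makes the period lattice $\mathbb Z^n$. ∎

The metric in Theorem 2 is still of the form (3), up to scaling and a change of coordinates. Its $2m$ parameters come from a fixed point, whereas in Theorem 1 they are explicit.

## References

[1] D. Barseghyan, A. Khrabustovskyi, *Gaps in the spectrum of a periodic quantum graph with periodically distributed δ′-type interactions*, J. Phys. A 48 (2015), 255201.

[2] Y. Colin de Verdière, *Construction de laplaciens dont une partie finie du spectre est donnée*, Ann. Sci. École Norm. Sup. (4) 20 (1987), 599–615.

[3] E. B. Davies, E. M. Harrell II, *Conformally flat Riemannian metrics, Schrödinger operators, and semiclassical approximation*, J. Differential Equations 66 (1987), 165–188.

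[4] P. Exner, A. Khrabustovskyi, *Gap control by singular Schrödinger operators in a periodically structured metamaterial*, J. Math. Phys. Anal. Geom. 14 (2018); arXiv:1802.07522.

[5] P. Exner, O. Post, *Convergence of spectra of graph-like thin manifolds*, J. Geom. Phys. 54 (2005), 77–115.

[6] E. L. Green, *Spectral theory of Laplace–Beltrami operators with periodic metrics*, J. Differential Equations 133 (1997), 15–29.

[7] A. Khrabustovskyi, *Periodic Riemannian manifold with preassigned gaps in spectrum of Laplace–Beltrami operator*, J. Differential Equations 252 (2012), 2339–2369; arXiv:1105.2431.

[8] A. Khrabustovskyi, *Periodic elliptic operators with asymptotically preassigned spectrum*, Asymptot. Anal. 82 (2013), 1–37; arXiv:1201.3729.

[9] A. Khrabustovskyi, *Opening up and control of spectral gaps of the Laplacian in periodic domains*, J. Math. Phys. 55 (2014); arXiv:1308.4091.

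[10] A. Khrabustovskyi, *Periodic quantum graphs with predefined spectral gaps*, J. Phys. A 53 (2020); arXiv:2005.11360.

[11] A. Khrabustovskyi, E. Khruslov, *Creating and controlling band gaps in periodic media with small resonators*, arXiv:2212.08100.

[12] A. Khrabustovskyi, A. Muranova, *Periodic discrete graphs with prescribed spectrum*, arXiv:2606.06398.

[13] P. Kuchment, *An overview of periodic elliptic operators*, Bull. Amer. Math. Soc. 53 (2016), 343–414; arXiv:1510.00971.

[14] O. Post, *Periodic manifolds with spectral gaps*, J. Differential Equations 187 (2003), 23–45; arXiv:math-ph/0207017.
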